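# The Exact Speed of Scalar Excitations in Hot Non-Commutative Yang-Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find the low momentum dispersion relation of the $U(1)$ scalars in hot non-commutative $\mathcal N=4$ Yang-Mills theory for arbitrary coupling and gauge group $U(N)$. Under the usual assumptions of hydrodynamics, their velocity is fixed exactly by the pressure and they have no viscous damping. This gives the two loop correction to the known superluminal velocity. In the planar limit it gives the velocity through relative order $\lambda^{5/2}$ and at strong coupling. The same function locates the instability of the plasma, which puts an upper bound on the velocity.

## 1. Introduction

On a non-commutative plane, hard quanta affect the propagation of very soft ones [1]. A thermal bath makes this visible even in $\mathcal N=4$ Yang-Mills theory. Landsteiner, Lopez and Tytgat [2] found that at one loop the scalars of the $U(1)$ theory stay gapless and move in the plane with velocity

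$$c_0^2=1+\frac{\pi^2}{6}\,g^2\theta^2T^4 . \tag{1.1}$$

The head of a wavetrain then runs ahead of the light cone. They left open how damping at higher orders affects it.

The same authors later studied photons and fermions, and found an instability above $T_c=(3/\pi^2g^2\theta^2)^{1/4}$ [3]. They expected superluminal propagation to persist to all orders. Hard thermal loops for $U(N)$ were analysed in [4]. These are all one loop calculations, and we know of none that goes further. At infinite 't Hooft coupling one can use instead the elastic waves [5] and the thermodynamics [6] of the D3-D1 black brane.

In this paper we replace (1.1) by a relation valid for any $g$, $N$ and $\theta T^2$,

$$\omega^2=p_3^2+c_0^2\,p_\perp^2,\qquad c_0^2=1+\frac{g^2\theta^2}{N}\left(1+g^2\frac{\partial}{\partial g^2}+\theta\frac{\partial}{\partial\theta}\right)P . \tag{1.2}$$

Here $P$ is the pressure and $p_\perp$ is the momentum in the plane. The ideal gas value $P=\pi^2T^4/6$ returns (1.1). Each further order of the pressure supplies one more order of the velocity.

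Several ingredients are known. A constant background can be absorbed into $\theta$ and $g$ [7], and the $U(1)$ scalars act on the other fields as a metric [8]. Grignani, Harmark, Marini and Orselli [9] used the open string metric to obtain the $T^4$ term in the free energy of D3-branes in a constant field, at weak and strong coupling. Rotational symmetry is known to forbid viscous damping of the bending mode of a free film [10]. What we add is the relation (1.2), the vanishing of the viscosity in the gauge theory, and their consequences at finite coupling.

In section two we state our assumptions and derive (1.2). We then show that there is no damping of order $p^2$ and discuss the wavefront.

In section three we evaluate the velocity at two loops for all $N$ and $\theta T^2$, and in the planar limit at weak and strong coupling.

In section four we turn on a magnetic field. We obtain the temperature of the instability at finite coupling and the resulting limit on $c_0$.

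## 2. $\mathcal N=4$ Yang-Mills

We take $[x^i,x^j]=i\theta^{ij}$ with $\theta^{12}=\theta$, while $t$ and $x^3$ commute. The indices run over $i,j=1,2$ and $a=4,\dots,9$. The index $I$ covers these eight values and $M$ covers all ten. With mostly plus signature and star products understood,

$$\mathcal L=\frac1{g^2}\,{\rm tr}\left(-\frac14F_{MN}F^{MN}+\frac i2\,\bar\psi\,\Gamma^MD_M\psi\right),\qquad D_M=\partial_M-i[A_M,\,\cdot\,] . \tag{2.1}$$

The scalars are $\Phi_a=A_a$, and $\partial_a=0$. For $N=1$ the coupling is that of [2]. The 't Hooft coupling is $\lambda=2g^2N$. The pressure $P(g^2,\theta,T)$ vanishes at $T=0$ by supersymmetry. We fix one value of $a$ and call $\varphi$ the component of $\Phi_a$ along the unit matrix.

We make two assumptions.

**(A)** There is a homogeneous thermal state, at least metastable, which is invariant under $SO(6)$ and under rotations of the plane. Its pressure is smooth in the parameters and independent of the shape of a large box. The regularization respects supersymmetry, rotations of the index $I$ and linear changes of $x^1,x^2$, as dimensional reduction does in perturbation theory.

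**(B)** Long wavelength perturbations obey hydrodynamics. That is, through first dissipative order the currents are local functions of the conserved densities and Goldstone fields, with coefficients given by thermodynamics and Kubo formulae [11].

Assumption (B) is the one that underlies the relation $c_s^2=dP/de$ between the speed of sound and the energy density $e$. Here it also excludes infrared singularities from UV/IR mixing, which is why we work with $\mathcal N=4$. In this theory the commutative limit is continuous to all orders [12], and the one loop non-planar action in vacuum starts at four field strengths [13]. We do not prove (B).

&nbsp;

We first consider modes with $p_\perp=0$. A function $\varphi(t,x^3)$ commutes with all fields, so it enters (2.1) only through $F_{0a}$ and $F_{3a}$. Its cross terms with the other modes vanish on integrating over the plane, because $\int d^2x\,{\rm tr}$ annihilates commutators. These modes are therefore exactly free, with

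$$\mathcal L=\frac N{2g^2}\left[(\partial_t\varphi)^2-(\partial_3\varphi)^2\right]. \tag{2.2}$$

Next we compute the free energy in the presence of a gradient in the plane. Write $A_M=\bar A_M+a_M$, where $\bar A_0=\bar A_3=0$ and the $\bar A_I$ are linear in $x^1,x^2$ and proportional to the unit matrix. The fluctuations are periodic in a box of volume $V$. Since $[x^i,f]=i\theta^{ij}\partial_jf$, the background covariant derivatives are constant vector fields,

$$\bar D_I=\Lambda_I{}^j\,\partial_j,\qquad \Lambda_I{}^j=\delta_I^j+\partial_i\bar A_I\,\theta^{ij}, \tag{2.3}$$

while $\bar D_0=\partial_0$ and $\bar D_3=\partial_3$. The field strength is $\bar F_{MN}+f_{MN}$, with

$$f_{MN}=\bar D_Ma_N-\bar D_Na_M-i[a_M,a_N].$$

The cross term $\bar F^{MN}\int{\rm tr}f_{MN}$ vanishes. The action is thus the classical term plus the original action with $\partial_I$ replaced by $\Lambda_I{}^j\partial_j$.

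This replacement can be undone. For $\Lambda$ of rank two, an $SO(8)$ rotation of $a_I$ and $\psi$ brings the $8\times2$ matrix $\Lambda$ to a $2\times 2$ block $L$ with zeros below it, where

$$\det L=s\equiv\sqrt{\det\Lambda^T\Lambda}\,.$$

Choose coordinates with $\partial'_i=L_i{}^j\partial_j$. Then $d^2x=s\,d^2x'$ and $[x'^1,x'^2]=i\theta/s$. We recover the theory (2.1) without background, with coupling $g^2/s$, non-commutativity $\theta/s$, volume $V/s$ and unchanged temperature. The free energy density is therefore

$$\mathcal F=\frac N{4g^2}\,\bar F_{IJ}\bar F_{IJ}-\frac1s\,P\!\left(\frac{g^2}s,\frac\theta s,T\right). \tag{2.4}$$

This is a change of variables in the path integral and uses only (A). In the gauge $\bar D^Ma_M=0$ it holds graph by graph, for non-planar as well as planar graphs.

Now take $\bar\Phi_a=q_ix^i$. Then $\Lambda_a{}^j=q_i\theta^{ij}$ and $s^2=1+\theta^2q^2$. Define

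$$\mathcal D=g^2\frac\partial{\partial g^2}+\theta\frac\partial{\partial\theta}\,.$$

Expanding (2.4) gives

$$\mathcal F=-P+\frac12Kq^2+O(q^4),\qquad K=\frac N{g^2}+\theta^2(1+\mathcal D)P . \tag{2.5}$$

&nbsp;

We now turn to real time. A constant shift of $\Phi_a$ is a symmetry, and $\varphi$ is its Goldstone field. To obtain a gauge invariant current we use the covariant coordinates $X^i=x^i+\theta^{ij}A_j$, which satisfy

$$[X^i,\,\cdot\,]=i\theta^{ij}D_j,\qquad D_MX^i=\delta^i_M+\theta^{ij}F_{Mj}. \tag{2.6}$$

We vary $\delta\Phi_a=\xi(t,x^3,X)$, with the $X^i$ ordered symmetrically, and define the current by $\delta S=-\int J^\mu\partial_\mu\xi$.

The choice $\xi=\delta q_iX^i$ amounts to a change of $q_i$ together with a redefinition of the fluctuations with unit Jacobian. In equilibrium we therefore have $\langle J^i\rangle=\partial\mathcal F/\partial q_i=Kq_i$ to first order in $q$. The components $J^0$ and $J^3$ follow from (2.2).

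The pair $(\varphi,J^0)$ is a vector of $SO(6)$. Energy, momentum and the electric and magnetic fluxes are singlets, and the R-charges are in the adjoint. None of them can mix with $\varphi$ at linear order. In particular the wave does not perturb the temperature, and the isothermal stiffness $K$ is the one that enters.

Dissipation is described by the Kubo integrals of $\partial_t\varphi$, $J^3$ and $J^i$ at zero momentum. The first two vanish, because by (2.2) these quantities are constants of the motion. The third is a viscosity $\eta$. By (B), current conservation becomes

$$\frac N{g^2}\left(\partial_t^2-\partial_3^2\right)\varphi=\left(K+\eta\,\partial_t\right)\partial_i\partial_i\varphi . \tag{2.7}$$

At lowest order in momentum this is (1.2), with $c_0^2=g^2K/N$.

The derivative with respect to $\theta$ can be traded for the energy density. Since $P/T^4$ depends only on $g^2$ and $\theta T^2$, we have $2\theta\,\partial_\theta P=e-3P$. Hence

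$$c_0^2=1+\frac{g^2\theta^2}N\left(\frac{e-P}2+g^2\frac{\partial P}{\partial g^2}\right). \tag{2.8}$$

&nbsp;

We next show that $\eta=0$. Inserting $\xi=\delta q_iX^i$ in (2.1) and using (2.6), we find the integrated current

$$\int d^3x\,J^i=\theta^{ij}\,t_j,\qquad t_j=\frac1{g^2}\int d^3x\;{\rm tr}\left(F_{Mj}F^M{}_a-\frac i2\,\bar\psi\,\Gamma_aD_j\psi\right). \tag{2.9}$$

The term $\int{\rm tr}\,D_i\Phi_a$ has dropped out by periodicity. For fixed $j$, consider the variation

$$\delta A_j=\Phi_a,\qquad \delta\psi=\tfrac12\Gamma_j\Gamma_a\psi .$$

It gives $\delta F_{Mj}=F_{Ma}$ for $M\ne j$, and $\delta D_j=D_a$. The bosonic term of (2.1) changes by $-{\rm tr}\,F_{Mj}F^M{}_a/g^2$. For the fermions we use

$$[\Gamma^M,\Gamma_j\Gamma_a]=2\delta^M_j\Gamma_a-2\delta^M_a\Gamma_j ,$$

so that their term changes by

$$\frac i{2g^2}\,{\rm tr}\,\bar\psi\left(\Gamma_jD_a+\Gamma_aD_j-\Gamma_jD_a\right)\psi=\frac i{2g^2}\,{\rm tr}\,\bar\psi\,\Gamma_aD_j\psi .$$

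The Lagrangian therefore changes by $-t_j$. On the equations of motion, any variation of the Lagrangian is the time derivative of the momenta contracted with the variations. Thus

$$t_j=-\frac{d\mathcal S_j}{dt},\qquad \mathcal S_j=\frac1{g^2}\int d^3x\;{\rm tr}\left(F_{0j}\Phi_a+\frac i4\,\bar\psi\,\Gamma^0\Gamma_j\Gamma_a\psi\right). \tag{2.10}$$

Let $C_J(\omega)$ and $C_{\mathcal S}(\omega)$ be the symmetrized power spectra per unit volume of one component of $\int J^i$ and of $\mathcal S_j$. Equations (2.9) and (2.10) give

$$C_J(\omega)=\theta^2\omega^2\,C_{\mathcal S}(\omega),\qquad \eta=\lim_{\omega\to0}\frac{C_J(\omega)}{2T}. \tag{2.11}$$

If $\eta$ were non-zero, $C_{\mathcal S}$ would grow as $1/\omega^2$. The variance of $\mathcal S_j$ per unit volume would then diverge at low frequency.

We take this variance to be finite, which is the usual clustering property of a thermal state. The Goldstone field does not spoil it. It appears in $\mathcal S_j$ multiplied by an electric field of zero mean, and its soft modes contribute a term proportional to $\int d^3k\,T/k^2$, which converges in the infrared. We conclude that

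$$\eta=0 . \tag{2.12}$$

Equation (2.11) also explains why the collisionless calculation of [2] gives the hydrodynamic velocity. The weight of $C_J$ below a small collision rate $\nu$ is $O(\nu^2)$. Slow relaxation therefore has no effect on the stiffness at leading order in frequency.

&nbsp;

Let us consider what this implies for the wavefront. Here we need the derivative expansion to hold for two more orders. This neglects non-analytic terms due to thermal fluctuations of the hydrodynamic fields, which are suppressed at large $N$ [14].

The equation for $\varphi$ is real and even in $p_\perp$. Terms with an even number of derivatives are then dispersive, and terms with an odd number are dissipative. With (2.12), a wave in the plane obeys

$$\omega=c_0p-\gamma p^3-i\Gamma p^4+\dots \tag{2.13}$$

For $\gamma\neq0$ the front at time $t$ is built from momenta $p\sim(|\gamma| t)^{-1/3}$. The exponent of their damping factor is of order $\Gamma|\gamma|^{-4/3}t^{-1/3}$, which tends to zero. The Airy profile of [2],

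$$\varphi\propto t^{-1/3}\,{\rm Ai}\!\left(\frac{x-c_0t}{(3\gamma t)^{1/3}}\right),$$

thus remains the late time form of the front when damping is included, and it moves with the velocity (1.2). A non-zero viscosity would have given an exponent growing as $t^{1/3}$ and washed out the crests.

## 3. Weak and Strong Coupling

We begin with the two loop pressure, computed by Arcioni and Vázquez-Mozo [15]. Their $\theta$ is half of ours. In our normalization their result is

$$P=\frac{\pi^2N^2T^4}6-\frac{g^2N(N^2-1)T^4}2-64g^2N\!\int\!\frac{d^3p}{(2\pi)^3}\frac{d^3k}{(2\pi)^3}\,\frac{n(p)\,n(k)}{p\,k}\,\sin^2\frac{\tilde p\cdot k}2 . \tag{3.1}$$

Here $\tilde p^i=\theta^{ij}p_j$ and $n(k)=n_B(k)+n_F(k)=1/\sinh(k/T)$. The $k$ integral is the one that gives the one loop self-energy [2],

$$32\int\frac{d^3k}{(2\pi)^3}\frac{n(k)}k\sin^2\frac{\tilde p\cdot k}2=2T^2\,w(u),\qquad w(u)=1-\frac{\tanh u}u ,$$

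with $u=\pi\theta p_\perp T/2$. The last term of (3.1) is then $-\frac12g^2NT^4\langle w\rangle$, where we use the normalized average

$$\langle w\rangle=\frac4{\pi^2}\int_0^\infty\frac{x\,dx}{\sinh x}\int_0^{\pi/2}d\chi\,\sin\chi\;w\!\left(\frac\pi2\,\theta T^2x\sin\chi\right).$$

On terms of order $g^2$ the operator $1+\mathcal D$ acts as $2+u\partial_u$. Since $(2+u\partial_u)w=w+\tanh^2u$, equation (1.2) gives

$$c_0^2=1+\frac{\pi^2}6\,g^2N\theta^2T^4\left[1-\frac{3g^2N}{\pi^2}\,\frac{2(N^2-1)+h(\theta T^2)}{N^2}+\dots\right], \tag{3.2}$$

$$h=\left\langle1-\frac{\tanh u}u+\tanh^2u\right\rangle .$$

At fixed $\theta T^2$, the omitted terms in the bracket are $O(g^4)$ for $N=1$ and $O(g^3)$ for $N>1$.

The function being averaged increases from $0$ to $2$, and so does $h$. For small $\theta T^2$ we have $\langle u^2\rangle=\pi^4\theta^2T^4/12$ and $h\simeq\pi^4\theta^2T^4/9$. The two loop term always slows the wave down. Its relative size is at most $6g^2N/\pi^2$, so at weak coupling the wave stays superluminal.

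&nbsp;

We now take $N\to\infty$ at fixed $\lambda$ and $\theta T^2$. Planar vacuum graphs carry no Moyal phases [16]. The pressure is that of the ordinary theory, $P=\frac{\pi^2}6N^2T^4f(\lambda)$, and

$$c_0^2=1+\frac{\pi^2}{12}\,\lambda\,\theta^2T^4\;\frac{d(\lambda f)}{d\lambda}\,. \tag{3.3}$$

Note that the velocity is not obtained by multiplying the one loop result by $f$. The gradient changes the coupling as well as the volume.

At weak coupling $f$ is known through order $\lambda^{5/2}$ [17,18]. With $\ell=\lambda/\pi^2$,

$$f=1-\tfrac32\ell+(3+\sqrt2)\,\ell^{3/2}+\left(b_4+\tfrac32\ln\ell\right)\ell^2+b_5\,\ell^{5/2}+\dots,$$

where

$$b_4=\frac32\frac{\zeta'(-1)}{\zeta(-1)}+\frac32\gamma_E-\frac{21+9\sqrt2+25\ln2}8\,,$$

$$b_5=\frac{33}8(\ln4-1)+\frac{3(28+25\sqrt2)}{128}\ln(1+\sqrt2)-\frac{(6+\sqrt2)\pi^2}{64}-\frac{35+212\ln2}{128\sqrt2}\,.$$

It follows that

$$c_0^2=1+\frac{\pi^2\lambda\theta^2T^4}{12}\Big[1-3\ell+\tfrac52(3+\sqrt2)\,\ell^{3/2}+\left(3b_4+\tfrac32+\tfrac92\ln\ell\right)\ell^2+\tfrac72\,b_5\,\ell^{5/2}+\dots\Big]. \tag{3.4}$$

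The term $-3\ell$ agrees with (3.2). The next order receives a non-perturbative contribution from the magnetic sector [18].

At strong coupling holography gives $f=\frac34\left(1+\frac{15}8\zeta(3)\lambda^{-3/2}+\dots\right)$ [19], and hence

$$c_0^2=1+\frac{\pi^2\lambda\theta^2T^4}{16}\left[1-\frac{15}{16}\,\zeta(3)\,\lambda^{-3/2}+\dots\right]. \tag{3.5}$$

The leading term can be checked independently against the D3-D1 black brane. In terms of a boost parameter $\alpha$ and a charge angle $\vartheta$, its densities are [6]

$$\mathcal E=C(5+4\sinh^2\alpha),\qquad TS=4C,$$
$$\mu_1Q_1=4C\sinh^2\alpha\,\sin^2\vartheta,\qquad \mu_3Q_3=4C\sinh^2\alpha\,\cos^2\vartheta .$$

The tension across the D-strings is

$$\tau=\mathcal E-TS-\mu_1Q_1=\mu_3Q_3+\tfrac14TS ,$$

and elastic waves have squared velocity $\tau/\mathcal E$ [5]. The non-commutative limit is $\alpha\to\infty$ at fixed $\sinh\alpha\cos\vartheta$. In units of the open string speed of light, which is $\cos\vartheta$, we obtain

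$$c_0^2=1+\frac{TS}{4\mu_3Q_3}=1+\frac1{4\sinh^2\alpha\,\cos^2\vartheta}\,. \tag{3.6}$$

The open string parameters are $g^2=2\pi g_s/\cos\vartheta$ and $\theta=2\pi\alpha'/\cos\vartheta$ [7]. Per unit open string volume,

$$\mu_3Q_3=\frac{N\cos^3\vartheta}{(2\pi)^3g_s\alpha'^2}=\frac N{g^2\theta^2}\,,\qquad TS=4P .$$

So (3.6) equals $1+g^2\theta^2P/N$, in agreement with the leading term of (3.5).

At intermediate coupling we have not proved that $c_0>1$ pointwise. There is however an exact sum rule. The combination $(1+\mathcal D)P$, evaluated at $(\sigma g^2,\sigma\theta)$, is the derivative of $\sigma P(\sigma g^2,\sigma\theta)$ with respect to $\sigma$. As long as (A) holds for $0<\sigma\le1$,

$$\int_0^1\frac{d\sigma}{\sigma^3}\left[c_0^2(\sigma g^2,\sigma\theta,T)-1\right]=\frac{g^2\theta^2}N\,P(g^2,\theta,T)>0 . \tag{3.7}$$

In this averaged sense the scalars are superluminal at any coupling.

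## 4. Gauge Theories in a Magnetic Field

According to (3.3), the velocity grows without limit as the temperature is raised. The homogeneous plasma does not survive that far.

Apply (2.4) to $\bar A_2=Bx^1$. Now $s=1+\theta B$ and the classical term is $NB^2/2g^2$. Differentiating twice at $B=0$, we find the inverse permeability

$$\frac1{\mu_m}\equiv\frac{g^2}N\frac{\partial^2\mathcal F}{\partial B^2}=1-\frac{g^2\theta^2}N\,(2+\mathcal D)(1+\mathcal D)P . \tag{4.1}$$

Using $\mathcal D(g^2\theta^2)=3g^2\theta^2$, this can be written entirely in terms of the scalar velocity,

$$\frac1{\mu_m}=c_0^2-\mathcal D\,c_0^2 . \tag{4.2}$$

Magnetic flux is conserved. When (4.1) is negative, the plasma lowers its free energy by separating into regions of different flux. Stability therefore requires $\mathcal Dc_0^2\le c_0^2$.

In the matrix description, $s$ is the area per D-string, so this is a clumping of D-strings. Van Raamsdonk [20] explained the instability of non-supersymmetric theories in this way, and asked for a similar account of the thermal one.

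In the planar limit $(2+\mathcal D)(1+\mathcal D)f=(\lambda^2f)''$. Wherever this is positive, the plasma is unstable above

$$T_c^4=\frac{12}{\pi^2\lambda\,\theta^2\,(\lambda^2f)''}\,. \tag{4.3}$$

For $f=1$ this is $3/\pi^2g^2N\theta^2$, the temperature at which the tachyonic photon of [3] appears. For $f=3/4$ it gives $c_0^2=3/2$. By (3.6) this means $2\sinh^2\alpha\cos^2\vartheta=1$, which is the threshold of the black brane [6]. The two instabilities are thus limits of the single condition (4.3).

Inserting $T\le T_c$ in (3.3), we find that wherever $(\lambda f)'$ is also positive a stable plasma obeys

$$c_0^2\le c_{\max}^2=1+\frac{(\lambda f)'}{(\lambda^2f)''}\,. \tag{4.4}$$

This bound does not depend on $\theta$ or $T$. The expansions of section three give

$$c_{\max}^2=\begin{cases}\dfrac32+\dfrac34\,\ell-\dfrac{15}{16}(3+\sqrt2)\,\ell^{3/2}+\dots, & \lambda\ll1,\\[3mm] \dfrac32-\dfrac{45}{128}\,\zeta(3)\,\lambda^{-3/2}+\dots, & \lambda\gg1 .\end{cases} \tag{4.5}$$

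In both limits the scalars can exceed the speed of light by at most a factor $\sqrt{3/2}$. The first corrections have opposite signs, so $c_{\max}$ is not a monotonic function of the coupling.

Below $T_c$ the stability is only local. The planar free energy (2.4) is unbounded below as $s\to0$, which is why (A) allows for a metastable state.

## 5. Discussion

We have expressed the low momentum velocity of the scalars in terms of the pressure, for any coupling and any rank. The reason is geometrical. A gradient of $\varphi$ tilts the non-commutative plane, and a tilted plane is equivalent to a stretched one. The restoring force is then the tension, which the thermal bath modifies. The inertia is not modified, because of (2.2).

The results rest on different assumptions. The free energy (2.4), the stiffness (2.5) and the permeability (4.1) need only (A). The dispersion relation needs (B) as well. The vanishing of the viscosity also uses clustering, and the statement about the wavefront needs two further orders of the derivative expansion. We have not computed $\gamma$ or $\Gamma$ beyond the one loop results of [2], nor the dispersion relation at finite $\theta p_\perp T$.

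The change of variables leading to (2.4) also applies to $\mathcal N=2$ Yang-Mills, viewed as a reduction from six dimensions. For two Weyl fermions at chemical potential $\mu$ and zero temperature, $P=\mu^4/12\pi^2$. Then (1.2) gives $c_0^2=1+g^2\theta^2\mu^4/12\pi^2$, which is the finite density result of [2]. In that theory logarithmic UV/IR mixing violates (B), so we claim this only at lowest order.

Photons are more complicated, since they are $SO(6)$ singlets and can mix with sound. Their hydrodynamic velocities need not agree with the collisionless ones of [3]. It would be interesting to work them out, and to prove that $\lambda f(\lambda)$ is increasing. By (3.3), the latter would make the planar scalars superluminal at every coupling.
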